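\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\scalar}[1]{\left\langle #1\right\rangle}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\ent}{\mathrm{ent}}
\newcommand{\Vol}{\mathrm{Vol}}
\numberwithin{equation}{section}

\begin{document}

\title{On the regret of linear bandits over uniformly convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bubeck, Cesa-Bianchi and Kakade showed that $T$ rounds of the adversarial linear bandit problem on the $n$-dimensional Euclidean ball can be played with regret $O(\sqrt{nT\log T})$. We show that the logarithm cannot be removed. More generally, for every centrally-symmetric body which is uniformly convex with power type $2$, the minimax regret for $T\ge n\ge2$ has exact order $\sqrt{nT\log(eT/n)}$, with constants depending only on the modulus of convexity. For independent, identically distributed rewards the order is $\sqrt{nT}$. The lower bound combines concentration of volume for a uniformly convex measure on the polar body with an averaged estimate on the curvature of the support function, valid at all scales simultaneously.
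\end{abstract}

\maketitle

\section{Introduction}

Let $K\subset\Real^n$ be a centrally-symmetric convex body, with norm $\norm{\cdot}$, support function $h(y)=\max_{a\in K}\scalar{a,y}$ and polar body $K^\circ=\{h\le1\}$. In the linear bandit problem on $K$, an adversary fixes rewards $g_1,\ldots,g_T\in K^\circ$. In round $t$ a learner, who may randomize, chooses $a_t\in K$ and observes only the number $\scalar{a_t,g_t}$. The minimax regret is
\[
\Reg_T(K):=\inf_{\text{learner}}\ \sup_{g_1,\ldots,g_T}\Big(h\Big(\sum_{t=1}^Tg_t\Big)-\E\sum_{t=1}^T\scalar{a_t,g_t}\Big).
\]
This quantity is a linear invariant of $K$, and the problem is to understand how it depends on the geometry of the body.

Three examples show what may happen. If $K$ is the cross-polytope, the game reduces to a bandit with $2n$ arms, and $\Reg_T(K)\le C\sqrt{nT}$ by the theorem of Audibert and Bubeck \cite{AB}, which removed a logarithm from the earlier bounds. If $K$ is the unit-ball of $\ell_p^n$ with $p>2$, the regret for large $T$ is $n\sqrt T$ up to logarithmic factors \cite{BCL}. For the Euclidean ball, Bubeck, Cesa-Bianchi and Kakade \cite{BCK} (see also \cite[Section 5.5]{BC}) proved that
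\begin{equation}\label{eq:BCK}
\Reg_T(B_2^n)\le C\sqrt{nT\log T}\qquad(T\ge2).
\end{equation}

Estimates of the form (\ref{eq:BCK}) were subsequently obtained for $\ell_p^n$ with $1<p\le2$ by Bubeck, Cohen and Lee \cite{BCL}. Kerdreux, Roux, d'Aspremont and Pokutta \cite{KRAP} treated smooth strongly convex bodies with $rB_2^n\subset K\subset RB_\infty^n$, at the price of a factor $(R/r)^2$. A high-probability version on the ball, up to logarithmic factors, was recently given by Mayo \cite{Mayo}. The powers of $n$ and $T$ in (\ref{eq:BCK}) are known to be correct; see \cite[Theorem 5.2]{JBIC} for a proof of this folklore fact. To the best of our knowledge, it has remained open whether the logarithm is needed, even for the disc.

\medskip

In this note we determine the regret, including the logarithm, for the ball and for all bodies with a quadratic modulus of convexity. Recall that $K$ is \emph{$2$-convex with constant $\alpha>0$} if
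\begin{equation}\label{eq:2convex}
\norm{\frac{a+b}2}\le1-\alpha\norm{a-b}^2\qquad\text{for all }a,b\in K.
\end{equation}
Necessarily $\alpha\le1/4$. No smoothness is assumed. Our main result is the following lower bound.

\begin{thm}\label{thm:lower}
Let $K\subset\Real^n$, $n\ge2$, be $2$-convex with constant $\alpha$. Then for all $T\ge1$,
\[
\Reg_T(K)\ge c(\alpha)\min\Big(T,\sqrt{nT\log(e+T/n)}\Big),
\]
where $c(\alpha)>0$ depends on $\alpha$ only.
\end{thm}

Playing $a_t=0$ shows that $\Reg_T(K)\le T$. For $T\ge n$, a matching upper bound is obtained by running the algorithm of \cite{BCK,KRAP} in John's position and exploring along the contact points.

\begin{thm}\label{thm:upper}
Under the same assumptions, for all $T\ge n$,
\[
\Reg_T(K)\le2\sqrt{\alpha^{-1}\,nT\log(eT/n)}.
\]
\end{thm}

For $1<p\le2$, unit-balls of subspaces of quotients of $L_p$ or of the Schatten class $S_p^m$ are $2$-convex with constant $c(p-1)$ (see \cite[Section 3]{Mil}). We thus obtain:

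\begin{cor}\label{cor:Lp}
Let $K$ be the unit-ball of an $n$-dimensional subspace of a quotient of $L_p$ or $S_p^m$, where $1<p\le2$. Then for $T\ge n\ge2$,
\[
c(p)\sqrt{nT\log(eT/n)}\le\Reg_T(K)\le C(p)\sqrt{nT\log(eT/n)}.
\]
In particular, this holds for $B_2^n$ with universal constants.
\end{cor}

The logarithm is caused by the adversary's freedom to change the rewards over time. Let $\Reg^{\mathrm{iid}}_T(K)$ denote the minimax value of $Th(\E g_1)-\E\sum_t\scalar{a_t,g_t}$, when the $g_t$ are independent with a common unknown law on $K^\circ$.

\begin{thm}\label{thm:iid}
Let $K\subset\Real^n$ be $2$-convex with constant $\alpha$, and let $T\ge n\ge2$. Then
\[
c(\alpha)\sqrt{nT}\le\Reg_T^{\mathrm{iid}}(K)\le10\,\alpha^{-1}\sqrt{nT}.
\]
\end{thm}

A related separation is known for \emph{convex} losses on an interval, where Gao and Gao obtained the rates $\sqrt{T\log 2T}$ and $\sqrt T$ (as reported in \cite[Section 2.3]{HZ}).

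\medskip

Let us describe the proof of Theorem \ref{thm:lower}. Time is divided into $J\simeq\log(e+T/n)$ stages of length $N$. In stage $j$ the accumulated mean reward grows to size $R_j\simeq 4^jR_0$, while its direction is perturbed by a hidden vector of size $\phi_j\simeq2^{-j}\phi_0$. Ignoring the perturbation costs the learner about $R_j\phi_j^2$, which is the same in every stage. If this cost is a small multiple of $\sqrt{nN}$, then learning the perturbation is more expensive than ignoring it. The total regret is therefore of order $J\sqrt{nN}\simeq\sqrt{nTJ}$. The use of noise in one direction to make good actions uninformative appears in earlier lower bounds \cite{Shamir,BCL}.

Two geometric facts are needed to carry this out with dimension-free constants. First, a small amount of information must say little about the hidden vector, \emph{as measured by the norm $h$}. We obtain this in Section \ref{sec:hide} from a concentration estimate of Gromov--Milman type \cite{GM,BL}. Second, $h$ must be curved at each scale $\phi_j$ along the adversary's path. This may fail pointwise, since $K$ can have corners. In Section \ref{sec:curv} we prove it on average, using the entropy power inequality. The two ingredients are combined in Section \ref{sec:stages}. The upper bounds are proved first, in Section \ref{sec:John}.

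Throughout, $K\subset\Real^n$ is $2$-convex with constant $\alpha$ and $n\ge2$. The symbols $c,C,c_1,\ldots$ denote positive constants depending at most on $\alpha$. We write $|\cdot|$ for the Euclidean norm.

\section{Exploration in John's Position}\label{sec:John}

For $y\ne0$, let $a(y)$ denote the unique point of $K$ with $\scalar{a(y),y}=h(y)$. We will use $2$-convexity in the following standard form.

\begin{lem}\label{lem:basic}
For $y\ne0$, $b\in K$ and $w\in\Real^n$,
\begin{gather}
h(y)-\scalar{b,y}\ge2\alpha\,h(y)\norm{b-a(y)}^2,\label{eq:gap}\\
0\le h(y+w)-h(y)-\scalar{a(y),w}\le\frac{h(w)^2}{8\alpha h(y)}.\label{eq:smooth}
\end{gather}
\end{lem}

\begin{proof}
Set $d=\norm{b-a(y)}$. By (\ref{eq:2convex}), $\scalar{(a(y)+b)/2,y}\le(1-\alpha d^2)h(y)$, which is (\ref{eq:gap}). Consequently
\[
\scalar{b,y+w}-h(y)-\scalar{a(y),w}\le d\,h(w)-2\alpha h(y)d^2\le\frac{h(w)^2}{8\alpha h(y)}.
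\]
Maximizing over $b$ gives the upper bound in (\ref{eq:smooth}), and the lower bound is clear.
\end{proof}

In this section we assume that $B_2^n$ is the ellipsoid of maximal volume in $K$, so that $K^\circ\subset B_2^n$. By John's theorem (see \cite{Ball}), there are points $u_i\in\partial K\cap S^{n-1}$ and weights $c_i>0$ with $\sum_ic_iu_i\otimes u_i=\mathrm{Id}$ and $\sum_ic_i=n$. The tangent hyperplane to $B_2^n$ at $u_i$ supports $K$, and so $h(u_i)=1$. Let $U$ take each of the values $\pm u_i$ with probability $c_i/2n$. For $g\in K^\circ$, the vector $\hat g=n\scalar{U,g}U$ satisfies
\begin{equation}\label{eq:John}
\E\hat g=g,\qquad h(\hat g)\le n,\qquad\E h(\hat g)^2=n|g|^2\le n.
\end{equation}
John's decomposition was introduced as an exploration device in \cite{BCK}. Using the \emph{inscribed} ellipsoid is what gives (\ref{eq:John}) in the norm $h$.

\begin{proof}[Proof of Theorem \ref{thm:upper}]
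Let $\psi(r)=r-\log(1+r)$, and consider the convex function $\Psi=\psi\circ h$. Its gradient at $\theta$ is $\frac r{1+r}a(\theta)$, where $r=h(\theta)$, and $\nabla\Psi(0)=0$. If $h(w)\le(1+r)/2$, then $\psi''\le4/(1+r)^2$ between $r$ and $h(\theta+w)$. Hence by (\ref{eq:smooth}),
\begin{equation}\label{eq:Bregman}
\Psi(\theta+w)-\Psi(\theta)-\scalar{\nabla\Psi(\theta),w}\le\Big(\frac1{8\alpha}+2\Big)\frac{h(w)^2}{1+r}\le\frac{h(w)^2}{\alpha(1+r)}.
\end{equation}

Fix $0<\eta\le1/2n$ and set $\theta_1=0$. In round $t$, write $r=h(\theta_t)$. With probability $\frac r{1+r}$, play $a(\theta_t)$ and set $w_t=0$. Otherwise, play a fresh copy of $U$ and set $w_t=\eta n(1+r)\scalar{U,g_t}U$. Then put $\theta_{t+1}=\theta_t+w_t$. Conditionally on the past, (\ref{eq:John}) gives
\[
\E a_t=\nabla\Psi(\theta_t),\qquad\E w_t=\eta g_t,\qquad\E h(w_t)^2\le\eta^2n(1+r),
\]
and $h(w_t)\le(1+r)/2$. Summing (\ref{eq:Bregman}) over $t$ and applying Jensen's inequality,
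\[
\eta\,h\Big(\sum_tg_t\Big)-\log(1+\eta T)\le\E\Psi(\theta_{T+1})\le\eta\,\E\sum_t\scalar{a_t,g_t}+\frac{\eta^2nT}\alpha.
\]
Take $\eta=\sqrt{\alpha L/(nT)}$ with $L=\log(eT/n)$. Since $L\le T/n$ and $\alpha\le1/4$, we have $\eta\le1/2n$ and $\log(1+\eta T)\le L$. The assertion follows.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:iid}]
Let $m=\E g_1$, which we may assume is non-zero, and set $\Lambda=\sqrt{nT}/\alpha\ge n$. Play independent copies of $U$, and let $S_k$ be the sum of the first $k$ estimates $\hat g$. Stop at $\kappa=\min(T,\inf\{k:h(S_k)\ge\Lambda\})$, and play $a(S_\kappa)$ in the remaining rounds. The expected reward up to time $\kappa$ is $0$, so by optional stopping the regret in those rounds is
\[
h(m)\,\E\kappa=\E\scalar{a(m),S_\kappa}\le\Lambda+n\le2\Lambda.
\]

By (\ref{eq:smooth}), $h(y+w)^2\le h(y)^2+2h(y)\scalar{a(y),w}+h(w)^2/2\alpha$, where the linear term is $0$ if $y=0$. Since $\E h(\hat g-m)^2\le4n$, it follows that $Z=S_\kappa-\kappa m$ satisfies $\E h(Z)^2\le2n\E\kappa/\alpha$.

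Suppose $\kappa<T$. Let $\gamma=h(m)-\scalar{a(S_\kappa),m}$ and $d=\norm{a(m)-a(S_\kappa)}$. By (\ref{eq:gap}),
\[
\kappa\gamma=\scalar{a(m)-a(S_\kappa),S_\kappa-Z}\le d\,h(Z)-2\alpha\Lambda d^2\le\frac{h(Z)^2}{8\alpha\Lambda}.
\]
We use this when $\kappa h(m)\ge\Lambda/2$. Otherwise $h(Z)\ge\Lambda/2$, and we use $\gamma\le2h(m)$. In both cases $\gamma\le2h(m)h(Z)^2/(\alpha\Lambda^2)$. The total regret is thus at most $2\Lambda+8nT/(\alpha^2\Lambda)=10\Lambda$.
\end{proof}

\section{Hiding a Vector in the Polar Body}\label{sec:hide}

The body $K^\circ$ need not be uniformly convex, but it may be renormed. By a theorem of Pisier \cite{Pisier}, every superreflexive space $(Y,\norm{\cdot}_Y)$ has an equivalent norm whose $q$-th power $V$, for some $2\le q<\infty$, satisfies
\[
\frac{V(x)+V(y)}2-V\Big(\frac{x+y}2\Big)\ge\norm{\frac{x-y}2}_Y^q\qquad(x,y\in Y).
\]
The $\ell_2$-sum of all finite-dimensional spaces satisfying (\ref{eq:2convex}) is uniformly convex \cite{Day}, so its dual is superreflexive. We apply Pisier's theorem to this dual and restrict to one summand. This gives $q=q(\alpha)$ and an even convex function $V$ on $\Real^n$ such that $0\le V\le Ch^q$ and
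\begin{equation}\label{eq:Pisier}
\frac{V(x)+V(y)}2-V\Big(\frac{x+y}2\Big)\ge h\Big(\frac{x-y}2\Big)^q.
\end{equation}
Let $\mu$ be the probability measure with density proportional to $e^{-nV}1_{K^\circ}$. It is even and log-concave, and its density is at most $e^{Cn}/\Vol(K^\circ)$.

From now on we leave John's position, and choose the position of $K$ in which $\mu$ has identity covariance. Thus
\begin{equation}\label{eq:position}
\int|v|^2d\mu(v)=n,\qquad|b|^2=\int\scalar{b,v}^2d\mu(v)\le\norm b^2\quad(b\in\Real^n).
\end{equation}

Write $H(\nu|\mu)$ for relative entropy. The next lemma is a special case of the transport inequalities of Bobkov and Ledoux \cite{BL}, and we include its short proof.

\begin{lem}\label{lem:bary}
Any probability measure $\nu\ll\mu$ satisfies $h\big(\int v\,d\nu\big)^q\le H(\nu|\mu)/n$.
\end{lem}

\begin{proof}
Let $m=\int v\,d\nu$. We may assume $m\ne0$. Set $b=a(m)$ and $s=nq\,h(m)^{q-1}$, so that
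\[
A:=\sup_{r\ge0}(sr-nr^q)=s\,h(m)-n\,h(m)^q.
\]
Let $f_\pm(x)=e^{\pm s\scalar{b,x}-nV(x)}1_{K^\circ}(x)$. By (\ref{eq:Pisier}),
\[
\sqrt{f_+(x)f_-(y)}\le e^A\,(e^{-nV}1_{K^\circ})\Big(\frac{x+y}2\Big).
\]
Since $\int f_+=\int f_-$, the Pr\'ekopa--Leindler inequality gives $\int e^{s\scalar{b,v}}d\mu\le e^A$. The entropy inequality now yields $s\,h(m)\le H(\nu|\mu)+A$, as required.
\end{proof}

Our rewards must be bounded, and relative entropies between translates of a compactly supported density may be infinite. We therefore work with Fisher information. The passage to entropy in the next proof is a version of the inequality of Aras, Lee, Pananjady and Courtade \cite{ALPC} for log-concave priors.

\begin{prop}\label{prop:hide}
Let $v$ have law $\mu$. Let $Y$ be a random vector whose conditional density given $v$ is $L(v,\cdot)$, and assume that $\sqrt{L(\cdot,y)}$ is Lipschitz on $K^\circ$ for each $y$. Set $F=\E|\nabla_v\log L(v,Y)|^2$. Then
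\[
\E\,h\big(\E[v\mid Y]\big)^2\le2\,(F/n)^{1/q}.
\]
\end{prop}

\begin{proof}
Let $\nu_Y$ be the conditional law of $v$. For $t>0$, put $d\mu_t=Z_t^{-1}e^{-t|v|^2/2}d\mu$. By Jensen's inequality $Z_t\ge e^{-tn/2}$, so averaging over $Y$ gives
\[
\E H(\nu_Y|\mu)=\E H(\nu_Y|\mu_t)-\frac{tn}2-\log Z_t\le\E H(\nu_Y|\mu_t).
\]
Since $\mu$ is log-concave, $\mu_t$ satisfies the Bakry--\'Emery log-Sobolev inequality (see \cite{BL})
\[
H(\nu|\mu_t)\le\frac1{2t}\int\Big|\nabla\log\frac{d\nu}{d\mu_t}\Big|^2d\nu,
\]
whenever $\sqrt{d\nu/d\mu_t}$ is Lipschitz on $K^\circ$. For $\nu=\nu_Y$ the gradient is $\nabla_v\log L+tv$. Hence $\E H(\nu_Y|\mu)\le F/t+tn$, and optimizing gives $\E H(\nu_Y|\mu)\le2\sqrt{nF}$. By Lemma \ref{lem:bary}, $\E\,h(\E[v|Y])^q\le2\sqrt{F/n}$. Apply H\"older's inequality, recalling that $q\ge2$.
\end{proof}

The noise will be smoothed by convolution; compare \cite{BCG}.

\begin{lem}\label{lem:Fisher}
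Let $w$ be the density of the sum of four independent copies of an even log-concave random variable with variance $s^2>0$. Then $w$ is $C^2$, $\sqrt w$ is Lipschitz, and $I(w):=\int_{w>0}(w')^2/w\le C/s^2$.
\end{lem}

\begin{proof}
Assume $s=1$. The density $f$ of one summand is even, non-increasing on $[0,\infty)$, and bounded by $Ce^{-2c|y|}$. Thus its derivative is a signed measure with $\int e^{c|y|}d|f'|\le C$. It follows that $w''=f'*f'*(f*f)$ is continuous, and that $M(y):=\sup_{[y-1,y+1]}|w''|\le Ce^{-c|y|}$.

Since $w\ge0$, Taylor's formula gives $|w'|\le w/\delta+M\delta/2$ for $0<\delta\le1$. At points where $w>0$, take $\delta^2=w/(w+M)$ to obtain $(w')^2/w\le\frac94(w+M)$. The right-hand side is bounded and has integral at most $C$.
\end{proof}

\section{Curvature of the Support Function at All Scales}\label{sec:curv}

Let $\sigma$ have density $\pi(s)=30(s-1)^2(2-s)^2$ on $[1,2]$. Note that $\sqrt\pi$ is Lipschitz on $\Real$ and $I(\pi)=40$. Let $v$ have law $\mu$ and be independent of $\sigma$, and set $z=v/\sigma$. We measure the curvature of $h$ at the point $x$ and scale $\phi$ by
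\[
G_\phi(x):=\E\,h(x+\phi z)-h(x).
\]
Since $z$ is symmetric and $h(z)\le1$, (\ref{eq:smooth}) gives
\begin{equation}\label{eq:G}
0\le G_\phi(x)\le\frac{\phi^2}{8\alpha h(x)}.
\end{equation}

We need a reverse inequality, on average, along a random walk. A measure of maximal entropy detects the curvature contributed by one \emph{additional} step of the walk. To transfer this to the steps actually taken, we take each step only with small probability.

\begin{prop}\label{prop:curv}
There exist $\beta,\rho,c_0\in(0,1)$, depending only on $\alpha$, with the following property. Let $J\ge1$, $0<\phi_0\le1$ and $\phi_j=2^{-j}\phi_0$. Let $z_1,\ldots,z_J$ be copies of $z$, and let $B_1,\ldots,B_J$ be Bernoulli variables with mean $\beta$, all independent. Then there is a random vector $x_0$, independent of these, with $\rho\le h(x_0)\le1/\rho$, such that the walk
\[
x_j=x_{j-1}+B_j\phi_jz_j
\]
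satisfies $\E\,G_{\phi_j}(x_{j-1})\ge c_0\phi_j^2$ for all $1\le j\le J$.
\end{prop}

\begin{proof}
We first construct $x_0$ without the restriction on $h(x_0)$. The constants in the estimates below do not depend on $\beta$.

Let $W=\sum_jB_j\phi_jz_j$ and $Q(x)=\E\,h(x+W)$, so that $h\le Q\le h+1$. Give $x_0$ the density $e^{-nQ}/Z$. Polar integration gives $\int e^{-snh}\le s^{-n}\Vol(K^\circ)$ for $s>0$, and $Q\le2$ on $K^\circ$. Hence
\[
e^{-2n}\Vol(K^\circ)\le Z\le\Vol(K^\circ).
\]
It follows that, for every $y\in\Real^n$ and $t>0$,
\begin{equation}\label{eq:tails}
\P\big(h(x_0+y)\le t\big)\le(e^2t)^n,\qquad\P\big(h(x_0)>t\big)\le e^{n(3-t/2)}.
\end{equation}
In particular $\E h(x_0)\le C$ and, since $n\ge2$,
\begin{equation}\label{eq:negative}
\E\,h(x_0+y)^{-3/2}\le C\qquad\text{for all }y\in\Real^n.
\end{equation}

Write $\ent$ for differential entropy. We have
\[
\ent(x_0)=n\E Q(x_0)+\log Z\le\log\Vol(K^\circ)+Cn.
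\]
On the other hand, conditioning on $\sigma$ and using the bound on the density of $\mu$,
\[
\ent(z)\ge\ent(v)-n\log2\ge\log\Vol(K^\circ)-Cn.
\]
Let $z'$ be a further independent copy of $z$. The entropy power inequality \cite{CT} states that $e^{2\ent(X)/n}$ is superadditive over independent summands. Therefore
\[
\ent(x_0+\phi_jz')-\ent(x_0)\ge\frac n2\log(1+c\phi_j^2).
\]
The functional $X\mapsto n\E Q(X)-\ent(X)$ is minimized by $x_0$, since it equals the entropy of $X$ relative to $x_0$ up to an additive constant. Consequently
\begin{equation}\label{eq:EPI}
\E h(x_J+\phi_jz')-\E h(x_J)=\E Q(x_0+\phi_jz')-\E Q(x_0)\ge c_1\phi_j^2.
\end{equation}

We now discard the steps with index at least $j$. By Jensen's inequality $\E h(x_J)\ge\E h(x_{j-1})$. By (\ref{eq:G}) and (\ref{eq:negative}),
\[
\E h(x_J+\phi_jz')-\E h(x_{j-1}+\phi_jz')=\beta\sum_{i=j}^J\E\,G_{\phi_i}(x_{i-1}+\phi_jz')\le C_1\beta\phi_j^2.
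\]
Choose $\beta=\min(1/2,c_1/2C_1)$. Then (\ref{eq:EPI}) gives $\E\,G_{\phi_j}(x_{j-1})\ge c_1\phi_j^2/2$.

Finally, let $\Omega=\{\rho\le h(x_0)\le1/\rho\}$. By (\ref{eq:G}), (\ref{eq:negative}) and H\"older's inequality,
\[
\E\big[G_{\phi_j}(x_{j-1})1_{\Omega^c}\big]\le C\phi_j^2\,\P(\Omega^c)^{1/3}.
\]
By (\ref{eq:tails}), this is at most $c_1\phi_j^2/4$ for a suitable $\rho=\rho(\alpha)$. As $G\ge0$, conditioning $x_0$ on $\Omega$ completes the proof.
\end{proof}

\section{Accumulation of Regret over Scales}\label{sec:stages}

We begin with a single stage. Fix $x\ne0$, an integer $N\ge1$, and numbers $R>0$, $0\le R'\le R/2$ and $0\le\phi\le h(x)/4$. Write
\[
r=h(x),\qquad u=x/r,\qquad a=a(x).
\]
Draw $v$ and $\sigma$ as in Section \ref{sec:curv}. The stage moves the accumulated mean reward from $R'x$ to $\theta=R(\sigma x+\phi v)$, by means of the rewards
\begin{equation}\label{eq:rewards}
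g_t=m+\xi_t\quad(1\le t\le N),\qquad m=\frac{\theta-R'x}N.
\end{equation}
The noise vectors are
\[
\xi_t=\frac1{16}\sum_{k=1}^4(\zeta_{t,k}u+v_{t,k}),
\]
where the $\zeta_{t,k}$ are uniform on $[-1,1]$, the $v_{t,k}$ have law $\mu$, and all variables are independent. Note that $\E\xi_t=0$ and $h(\xi_t)\le1/2$. Define the regret of the stage by
\[
\mathcal R=h(\theta)-h(R'x)-\sum_{t=1}^N\scalar{a_t,m}.
\]

\begin{prop}\label{prop:stage}
For every learner, even one who knows $x,R,R'$ and $\phi$,
\[
\E\mathcal R\ge R\,G_\phi(x)-\frac{CR\phi^2}r\Big(\frac{\phi^2}{r^2}+\frac{R^2\phi^4}{r^2nN}\Big)^{1/q}.
\]
\end{prop}

\begin{proof}
We may assume that the learner is deterministic. Set
\[
\tau=\sigma r+\phi\scalar{a,v},\qquad\Delta_t=1-\scalar{a_t,u}\ge0,\qquad b_t=a_t-\scalar{a_t,u}a.
\]
Then $\theta=R\big(\tau u+\phi(v-\scalar{a,v}u)\big)$, and so
\begin{equation}\label{eq:mean}
N\scalar{a_t,m}=(R\tau-R'r)(1-\Delta_t)+R\phi\scalar{b_t,v}.
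\end{equation}
Since $b_t=a_t-a+\Delta_ta$ and $\Delta_t\le\norm{a_t-a}$, (\ref{eq:gap}) gives
\begin{equation}\label{eq:bt}
\norm{b_t}^2\le4\norm{a_t-a}^2\le2\Delta_t/\alpha.
\end{equation}

Let $\bar\Delta$ and $\bar b$ denote the averages over $t$, and put $\Delta=\E\bar\Delta$. By (\ref{eq:mean}),
\[
\mathcal R=R\big(h(\sigma x+\phi v)-\tau\big)+(R\tau-R'r)\bar\Delta-R\phi\scalar{\bar b,v}.
\]
The first term has expectation
\[
R\,\E\big[\sigma\big(h(x+\phi v/\sigma)-h(x)\big)\big]\ge R\,G_\phi(x),
\]
because $\sigma\ge1$ and the inner difference has non-negative mean given $\sigma$. In the second term, $R\tau-R'r\ge Rr/4$.

For the third term, let $Y=(\tau,Y_1,\ldots,Y_N)$, where $Y_t=\scalar{a_t,g_t}$ are the observations. If $a_t=0$, we let $Y_t$ be an independent uniform variable on $[0,1]$, which the learner ignores. Set $\delta^2=\E\,h(\E[v|Y])^2\le1$. Since $\bar b$ is a function of $Y$, Cauchy--Schwarz and (\ref{eq:bt}) give $\E\scalar{\bar b,v}\le\delta\sqrt{2\Delta/\alpha}$. Altogether,
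\begin{equation}\label{eq:tradeoff}
\E\mathcal R\ge R\Big(G_\phi(x)+\frac{r\Delta}4-\phi\delta\sqrt{2\Delta/\alpha}\Big).
\end{equation}

It remains to estimate $\delta$. For $b\ne0$, let $w_b$ denote the density of $\scalar{b,\xi_1}$. By (\ref{eq:position}) and Lemma \ref{lem:Fisher},
\[
I(w_b)\le\frac C{\scalar{b,u}^2+|b|^2}.
\]
We claim that, whenever $a_t\ne0$,
\begin{equation}\label{eq:price}
I(w_{a_t})\,|b_t|^2\le C\Delta_t.
\end{equation}
If $\Delta_t\le1/2$, then $I(w_{a_t})\le C$, and the claim follows from (\ref{eq:position}) and (\ref{eq:bt}). If $\Delta_t>1/2$, we use $|a|\le1$ to get $|b_t|\le|a_t|+|\scalar{a_t,u}|$, so the left-hand side of (\ref{eq:price}) is at most $C$.

The conditional density of $Y$ given $v$ is
\[
L(v,Y)=\frac1r\,\pi\Big(\frac{\tau-\phi\scalar{a,v}}r\Big)\prod_{t:\,a_t\ne0}w_{a_t}\big(Y_t-\scalar{a_t,m}\big),
\]
omitting the uniform factors, which do not involve $v$. Here each $a_t$ is determined by $Y_1,\ldots,Y_{t-1}$, and $\scalar{a_t,m}$ is the affine function of $v$ given by (\ref{eq:mean}). In particular $\sqrt{L(\cdot,Y)}$ is Lipschitz, and
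\[
-\nabla_v\log L=\frac\phi r\,\frac{\pi'}\pi(\sigma)\,a+\frac{R\phi}N\sum_{t:\,a_t\ne0}\frac{w_{a_t}'}{w_{a_t}}\big(\scalar{a_t,\xi_t}\big)\,b_t.
\]
The $t$-th summand has mean zero given $v,\sigma,\xi_1,\ldots,\xi_{t-1}$, so all the terms are orthogonal in $L_2$. By (\ref{eq:price}),
\begin{equation}\label{eq:F}
F=\E|\nabla_v\log L|^2\le C\Big(\frac{\phi^2}{r^2}+\frac{R^2\phi^2\Delta}N\Big).
\end{equation}

If $\Delta\ge32\phi^2/(\alpha r^2)$, then, since $\delta\le1$, the last two terms in (\ref{eq:tradeoff}) have a non-negative sum. Otherwise, (\ref{eq:F}) and Proposition \ref{prop:hide} give
\[
\delta^2\le C\Big(\frac{\phi^2}{r^2}+\frac{R^2\phi^4}{r^2nN}\Big)^{1/q}.
\]
Completing the square shows that the sum of those two terms is at least $-2\phi^2\delta^2/(\alpha r)$, and the assertion follows.
\end{proof}

We now concatenate the stages.

\begin{prop}\label{prop:many}
Let $J,N\ge1$ be integers with $16^{J-1}\le\max(1,N/n)$. There is a random sequence $g_1,\ldots,g_{JN}\in K^\circ$, generated independently of the learner, and a random vector $\theta_J$, such that for every learner
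\[
\E\,h\Big(\sum_tg_t\Big)-\E\sum_t\scalar{a_t,g_t}\ \ge\ \E\,h(\theta_J)-\E\sum_t\scalar{a_t,g_t}\ \ge\ cJ\min(N,\sqrt{nN}).
\]
If $J=1$, the sequence is a mixture of i.i.d.\ sequences with mean $\theta_1/N$.
\end{prop}

\begin{proof}
Take $\beta,\rho,c_0$ from Proposition \ref{prop:curv}. Let $0<\phi_0\le\rho/8$ and $0<\eps\le\rho\phi_0^2/40$ be constants to be chosen below, and set
\[
\lambda=\eps\min(N,\sqrt{nN}),\qquad\phi_j=2^{-j}\phi_0,\qquad R_j=\lambda/\phi_j^2.
\]
Let $(x_j)$ be the walk of Proposition \ref{prop:curv}, with $z_j=v_j/\sigma_j$. Since $h(x_j-x_0)\le\phi_0$, we have $\rho/2\le h(x_j)\le2/\rho$. Define $\theta_0=0$ and
\[
\theta_j=R_j\sigma_jx_j=R_j(\sigma_jx_{j-1}+B_j\phi_jv_j).
\]
In stage $j$ we use the rewards (\ref{eq:rewards}) with fresh noise, and with
\[
x=x_{j-1},\quad R=R_j,\quad\phi=B_j\phi_j,\quad(\sigma,v)=(\sigma_j,v_j).
\]
We take $R'=0$ if $j=1$, and $R'=\sigma_{j-1}R_{j-1}$ otherwise. Then $R'\le R/2$, $\phi\le h(x)/4$, $R'x=\theta_{j-1}$ and $\theta=\theta_j$.

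These rewards are admissible. Indeed, the assumption on $J$ gives $4^J\lambda\le4\eps N$, and hence $R_J\le\rho N/10$. In each stage, therefore, $h(m)\le5R_j/(\rho N)\le1/2$, and so $g_t\in K^\circ$.

Let $\mathcal R_j$ be the regret of stage $j$. Condition on $x_0$, on $B_j$, on the learner's randomness and on all variables of earlier stages. Proposition \ref{prop:stage} then applies. If $B_j=0$, it shows that the conditional mean of $\mathcal R_j$ is non-negative. If $B_j=1$, we use $R_j^2\phi_j^4=\lambda^2\le\eps^2nN$ and $r\ge\rho/2$. Since $B_j$ is independent of $x_{j-1}$, and $\rho$ depends only on $\alpha$, we obtain
\[
\E\mathcal R_j\ge\beta R_j\Big(\E\,G_{\phi_j}(x_{j-1})-C_2\phi_j^2(\phi_0^2+\eps^2)^{1/q}\Big).
\]
Choose $\phi_0$ and then $\eps$, depending only on $\alpha$, so that $C_2(\phi_0^2+\eps^2)^{1/q}\le c_0/2$. Proposition \ref{prop:curv} gives $\E\mathcal R_j\ge\beta c_0\lambda/2$.

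The noise in each round has mean zero given the learner's action. Summing over $j$, the terms $h(\theta_j)$ telescope, and we get
\[
\E\,h(\theta_J)-\E\sum_t\scalar{a_t,g_t}=\sum_{j=1}^J\E\mathcal R_j\ge\frac{\beta c_0}2J\lambda.
\]
Finally, given $x_0$ and all the $B_j,\sigma_j,v_j$, the sum $\sum_tg_t$ has mean $\theta_J$. Jensen's inequality gives the remaining inequality. The statement about $J=1$ is clear from (\ref{eq:rewards}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Set $J=\max\big(1,\lfloor\frac14\log(T/n)\rfloor\big)$ and $N=\lfloor T/J\rfloor$, so that $JN\ge T/2$. If $J\ge2$, then $N/n\ge e^{4J}/2J\ge16^J$. We may therefore apply Proposition \ref{prop:many}, and use zero rewards in any remaining rounds. For each learner, some realization of the sequence forces regret at least
\[
cJ\min(N,\sqrt{nN})\ge c\min\big(T/2,\sqrt{nJT/2}\big).
\]
Since $J\ge c\log(e+T/n)$, the theorem follows.
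\end{proof}

The case $J=1$, $N=T$ of Proposition \ref{prop:many} is the lower bound in Theorem \ref{thm:iid}. Corollary \ref{cor:Lp} follows from Theorems \ref{thm:lower} and \ref{thm:upper}.

\begin{rem}
The rewards above do not react to the learner, so Theorem \ref{thm:lower} applies to adaptive adversaries as well. The cross-polytope shows that the convexity assumption cannot simply be dropped. Our constant $c(\alpha)$ passes through Pisier's renorming, and we do not determine its optimal dependence on $\alpha$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{ALPC} E.~Aras, K.-Y. Lee, A.~Pananjady and T.~A. Courtade, \emph{A family of Bayesian Cram\'er--Rao bounds, and inequalities for log-concave priors}, Proc. IEEE ISIT, 2019.

\bibitem{AB} J.-Y. Audibert and S.~Bubeck, \emph{Minimax policies for adversarial and stochastic bandits}, Proc. COLT, 2009.

\bibitem{Ball} K.~Ball, \emph{An elementary introduction to modern convex geometry}, Flavors of Geometry, MSRI Publ., vol.~31, 1997, pp.~1--58.

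\bibitem{BCG} S.~G. Bobkov, G.~P. Chistyakov and F.~G\"otze, \emph{Fisher information and the central limit theorem}, Probab. Theory Related Fields \textbf{159} (2014), 1--59.

\bibitem{BL} S.~G. Bobkov and M.~Ledoux, \emph{From Brunn--Minkowski to Brascamp--Lieb and to logarithmic Sobolev inequalities}, Geom. Funct. Anal. \textbf{10} (2000), 1028--1052.

\bibitem{BC} S.~Bubeck and N.~Cesa-Bianchi, \emph{Regret analysis of stochastic and nonstochastic multi-armed bandit problems}, Found. Trends Mach. Learn. \textbf{5} (2012), 1--122.

\bibitem{BCK} S.~Bubeck, N.~Cesa-Bianchi and S.~M. Kakade, \emph{Towards minimax policies for online linear optimization with bandit feedback}, Proc. COLT, 2012.

\bibitem{BCL} S.~Bubeck, M.~B. Cohen and Y.~Li, \emph{Sparsity, variance and curvature in multi-armed bandits}, Proc. ALT, 2018.

\bibitem{CT} T.~M. Cover and J.~A. Thomas, \emph{Elements of information theory}, 2nd ed., Wiley, 2006.

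\bibitem{Day} M.~M. Day, \emph{Some more uniformly convex spaces}, Bull. Amer. Math. Soc. \textbf{47} (1941), 504--507.

\bibitem{GM} M.~Gromov and V.~D. Milman, \emph{Generalization of the spherical isoperimetric inequality to uniformly convex Banach spaces}, Compositio Math. \textbf{62} (1987), 263--282.

\bibitem{HZ} L.~He and L.~Zhang, \emph{Efficient algorithms for bandit convex optimization on general convex bodies}, arXiv:2612.04942.

\bibitem{JBIC} A.~Jacobsen, D.~Baudry, S.~Ito and N.~Cesa-Bianchi, \emph{A perturbation approach to unconstrained linear bandits}, arXiv:2603.28201.

\bibitem{KRAP} T.~Kerdreux, C.~Roux, A.~d'Aspremont and S.~Pokutta, \emph{Linear bandits on uniformly convex sets}, arXiv:2103.05907.

\bibitem{Mayo} J.~J. Mayo, \emph{Curvature-matched exploration: high-probability $\widetilde O(\sqrt{dT})$ regret for adversarial linear bandits on the Euclidean ball}, arXiv:2611.37836.

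\bibitem{Mil} E.~Milman, \emph{On Gaussian marginals of uniformly convex bodies}, arXiv:math/0604595.

\bibitem{Pisier} G.~Pisier, \emph{Martingales with values in uniformly convex spaces}, Israel J. Math. \textbf{20} (1975), 326--350.

\bibitem{Shamir} O.~Shamir, \emph{On the complexity of bandit linear optimization}, arXiv:1408.2368.

\end{thebibliography}

\end{document}
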